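\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\coLip}{co-Lip}
\DeclareMathOperator{\dist}{dist}

\title{Lipschitz quotients of $c_0$ and of $C(K)$ for countable $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Banach space which is a Lipschitz quotient of $c_0$ is a linear quotient of $c_0$. In particular, the class of linear quotients of $c_0$ is stable under Lipschitz isomorphisms, which was known only under an approximation assumption.

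More generally, for a compact metric space $K$, the Lipschitz quotients of $C(K)$ among Banach spaces coincide with its linear quotients if and only if $K$ is countable. The main step is to average the weak$^*$ derivatives of the quotient map, at a different scale in each coordinate, without losing surjectivity. This produces a linear surjection defined on a space $C(\widetilde K)$, where $\widetilde K$ has the same Cantor--Bendixson index as $K$.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz map $f\colon X\to Y$ between metric spaces is a \emph{Lipschitz quotient map} if there is $a>0$ such that the closed balls satisfy
\begin{equation}\label{eq:colip}
B_Y(f(x),r)\subset f(B_X(x,ar))\qquad\text{for all }x\in X,\ r>0.
\end{equation}
We write $\coLip(f)$ for the infimum of these $a$. If $\Lip(f)\cdot\coLip(f)\le C$, we call $Y$ a \emph{$C$-Lipschitz quotient} of $X$. A Banach space $Y$ is a \emph{linear quotient} of a Banach space $X$ if some bounded operator maps $X$ onto $Y$.

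Linear quotients are Lipschitz quotients. The basic problem of the theory, which goes back to Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite{BJLPS99}, is to decide for which $X$ the converse holds. They proved that it holds for $L_p$, $1<p<\infty$. It fails for $C[0,1]$, because a separable Banach space containing $\ell_1$ has every separable Banach space as a Lipschitz quotient \cite{JLPS02}. Even Lipschitz isomorphic separable Banach spaces need not be linearly isomorphic, according to the recent preprint \cite{OAI26a}. We refer to \cite{BL25} for an account of the subject.

For $c_0$, the starting point is a theorem of Godefroy, Kalton and Lancien.

\begin{theorem}[\cite{GKL00}]\label{thm:GKL}
A Banach space which is Lipschitz isomorphic to a subspace of $c_0$ is linearly isomorphic to a subspace of $c_0$.
\end{theorem}

Dutrieux \cite{Dut01} studied the corresponding problem for quotients. Building on \cite{GKLi96}, he proved that if $Y$ is Lipschitz isomorphic to a linear quotient of $c_0$, and $Y^*$ has the approximation property, then $Y$ is a linear quotient of $c_0$. As far as we know, it has remained open whether the approximation property is needed, and all the more whether every Lipschitz quotient of $c_0$ is a linear quotient. Our first result settles both problems.

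\begin{thmx}\label{thm:A}
If a Banach space $Y$ is a $C$-Lipschitz quotient of $c_0$, then for every $\varepsilon>0$ it is $(C^2+\varepsilon)$-isomorphic to a quotient space of $c_0$.
\end{thmx}

The proof of Theorem \ref{thm:GKL} uses the Gorelik principle, a topological argument for homeomorphisms. Our method does not need injectivity, and so it also extends that theorem to quotient maps.

\begin{thmx}\label{thm:B}
A Banach space which is a Lipschitz quotient of a subspace of $c_0$ is linearly isomorphic to a subspace of $c_0$.
\end{thmx}

Theorem \ref{thm:A} does not follow from Theorem \ref{thm:B}. For instance, $(\sum_n\ell_1^n)_{c_0}$ embeds into $c_0$, but it is not a linear quotient of $c_0$, since its dual does not embed into $\ell_1$.

\medskip

Up to isomorphism, $c_0$ is the first of uncountably many spaces $C(K)$ with $K$ infinite, countable and compact \cite{BP60}. Our main result solves the linearization problem for all separable $C(K)$ spaces.

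\begin{thmx}\label{thm:C}
For a compact metric space $K$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $K$ is countable;
\item every Banach space which is a Lipschitz quotient of $C(K)$ is a linear quotient of $C(K)$.
\end{enumerate}
\end{thmx}

The implication (ii)$\Rightarrow$(i) is a consequence of \cite{JLPS02}. We deduce the other one from a more precise statement, which says that linearization does not raise the Cantor--Bendixson index.

\begin{thmx}\label{thm:D}
Let $K$ be a countable compact space, let the Banach space $Y$ be a $C$-Lipschitz quotient of $C(K)$, and let $\varepsilon>0$. There is a countable compact space $\widetilde K$, with the same Cantor--Bendixson index as $K$, such that $Y$ is $(C^2+\varepsilon)$-isomorphic to a quotient space of $C(\widetilde K)$.
\end{thmx}

It follows that every infinite-dimensional such $Y$ contains $c_0$. It also follows that a Banach space Lipschitz isomorphic to $C([0,\omega^\omega])$ is a linear quotient of that space and contains a linear copy of it. For comparison, a Banach space $Z$ can be Lipschitz isomorphic to $Z\oplus c_0$ without containing $c_0$ \cite{OAI26b}.

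\medskip

Let us explain the difficulty. A Fr\'echet derivative of a Lipschitz quotient map is surjective, but here there may be no derivative at all. The bi-Lipschitz bijection
\[
x\mapsto\big(x_1,\ x_2+\tfrac12\sin 2x_1,\ x_3+\tfrac13\sin 3x_1,\ \dots\big)
\]
of $c_0$ is nowhere G\^ateaux differentiable. It has weak$^*$ derivatives in the sense of \cite{HM82}, but these take values in the bidual. Averaging brings them back to the space, but an average of surjections need not be surjective.

Our argument bears some resemblance to the work of Kaasik and Quilis \cite{KQ26} on compact metric spaces. They lift a curve fragment through a Lipschitz quotient one point at a time, use compactness to make the lifts converge, and conclude that an ordinal index, the curve-flat index, cannot increase. They then build compact spaces of prescribed index by attaching smaller and smaller pieces to a fixed frame. Both steps have loose analogues here, with the Cantor--Bendixson index in place of the curve-flat index.

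In a Banach space only weak$^*$ compactness is available, so the lifts of a segment converge in the bidual. The differentiability theorem of Lindenstrauss and Preiss \cite{LP03}, our main external tool, provides a probability space of base points at which these limits can be used. One such point already gives an embedding of $Y^*$ into $\ell_1$, and that much is an immediate consequence of \cite{BJLPS99,LP03}. The new step, Proposition \ref{prop:discrete}, makes up for the missing compactness. In dual form, it says that every $y\in Y$ has a lift, on average over the base points, whose $n$-th coordinate is constant on the cells of a finite partition that does not depend on $y$. We then take $K$ as a frame and attach the $n$-th partition over its $n$-th point. The result is $\widetilde K$.

Section \ref{sec:prelim} fixes notation and states the results that we quote. The lifts are constructed in Section \ref{sec:lifting} and discretized in Section \ref{sec:discrete}. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:first}, and Theorems \ref{thm:C} and \ref{thm:D} in Section \ref{sec:high}. The last section lists some questions.

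\section{Preliminaries}\label{sec:prelim}

Banach spaces are real, subspaces are closed, and compact spaces are Hausdorff. The closed unit ball of $X$ is $B_X$. We use the following standard fact: if an operator $Q\colon Z\to Y$ satisfies
\begin{equation}\label{eq:dual}
D^{-1}\|y^*\|\le\|Q^*y^*\|\le\|y^*\|\qquad\text{for all }y^*\in Y^*,
\end{equation}
then $Q$ is onto and $Y$ is $D$-isomorphic to $Z/\ker Q$.

\subsection{Lipschitz quotients}

We always assume that $Y\ne\{0\}$. If $Y$ is a $C$-Lipschitz quotient of $X$, we may rescale the quotient map so that $\Lip(f)=1$ and $\coLip(f)\le C$.

\begin{theorem}[{\cite[Theorem 3.18]{BJLPS99}}]\label{thm:asplund}
If $X^*$ is separable and the Banach space $Y$ is a Lipschitz quotient of $X$, then $Y^*$ is separable.
\end{theorem}

\subsection{The Hilbert cube and $\Gamma$-null sets}

Let $T=[0,1]^{\N}$, with the product topology and the product Lebesgue measure $\mu$. For $m\in\N$, partition each of the first $m$ factors into $2^m$ dyadic intervals, all half-open except the last one. This gives a finite partition $\D_m$ of $T$, whose members we call \emph{cells}. The partition $\D_{m+1}$ refines $\D_m$, and the cells generate the Borel $\sigma$-algebra. If $\E_m$ denotes the conditional expectation with respect to $\D_m$, then $\E_mh\to h$ in $L_2(\mu)$ for every $h\in L_2(\mu)$, and
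\begin{equation}\label{eq:Em}
\|\E_mh\|_{L_1}=\sum_{B\in\D_m}\Big|\int_Bh\,d\mu\Big|.
\end{equation}

Following \cite{LP03}, let $\Gamma(X)$ be the space of continuous maps $\gamma\colon T\to X$ with continuous partial derivatives $D_j\gamma$, $j\in\N$. It is a Fr\'echet space for the seminorms $\sup_t\|\gamma(t)\|$ and $\sup_t\|D_j\gamma(t)\|$. A Borel set $N\subset X$ is \emph{$\Gamma$-null} if $\mu(\gamma^{-1}(N))=0$ for a residual set of $\gamma\in\Gamma(X)$. Countable unions of $\Gamma$-null sets are $\Gamma$-null.

\begin{theorem}[\cite{LP03}]\label{thm:LP}
Let $X$ be a subspace of $c_0$, or a space $C(K)$ with $K$ countable and compact. Every Lipschitz function $X\to\R$ is Fr\'echet differentiable outside a $\Gamma$-null set.
\end{theorem}

\subsection{Subspaces of $c_0$}

The following linear criterion is needed only for Theorem \ref{thm:B}.

\begin{theorem}[\cite{GKL00}]\label{thm:KK}
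Let $Y$ be a separable Banach space. Suppose that there are an equivalent weak$^*$ lower semicontinuous norm $q$ on $Y^*$ and $c>0$ such that
\begin{equation}\label{eq:KK}
\limsup_n q(y^*+y_n^*)\ge q(y^*)+c\limsup_n q(y_n^*)
\end{equation}
for every $y^*\in Y^*$ and every weak$^*$ null sequence $(y_n^*)_n$. Then $Y$ is isomorphic to a subspace of $c_0$.
\end{theorem}

\subsection{Countable compact spaces}

For a compact space $K$, let $K^{(0)}=K$, let $K^{(\alpha+1)}$ be the set of non-isolated points of $K^{(\alpha)}$, and take intersections at limit ordinals. Suppose that $K$ is countable. Then it is metrizable, it has a base of clopen sets, and $C(K)^*=\ell_1(K)$. Its \emph{Cantor--Bendixson index} is the least $\alpha$ with $K^{(\alpha)}=\emptyset$. We use one half of the classification of Bessaga and Pe\l czy\'nski.

\begin{theorem}[\cite{BP60}]\label{thm:BP}
If two infinite countable compact spaces $K$ and $L$ have the same Cantor--Bendixson index, then $C(K)$ and $C(L)$ are isomorphic.
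\end{theorem}

\section{Lifting through a Lipschitz quotient}\label{sec:lifting}

We first lift segments starting at a single base point. This is the usual proof that Fr\'echet derivatives of Lipschitz quotient maps are onto, with the limit taken in the bidual.

\begin{lemma}\label{lem:lift}
Let $f\colon X\to Y$ be a map between Banach spaces with $\Lip(f)=1$ and $\coLip(f)\le C$. Let $x\in X$, and suppose that $y^*\circ f$ is Fr\'echet differentiable at $x$ for all $y^*$ in a norm dense subset of $Y^*$. Then this holds for all $y^*\in Y^*$, and the linear map $Jy^*=(y^*\circ f)'(x)$ satisfies
\[
C^{-1}\|y^*\|\le\|Jy^*\|\le\|y^*\|.
\]
\end{lemma}

\begin{proof}
The Lipschitz functions that are Fr\'echet differentiable at $x$ form a linear space which is closed for the Lipschitz seminorm. Since $\Lip(y^*\circ f)\le\|y^*\|$, this gives the first assertion and the upper estimate.

Fix $y\in B_Y$ and $a>C$. By \eqref{eq:colip}, there are $u_n\in aB_X$ with
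\[
f(x+u_n/n)=f(x)+y/n.
\]
As $(u_n)_n$ is bounded, Fr\'echet differentiability gives $\langle Jy^*,u_n\rangle\to y^*(y)$ for every $y^*$. Hence any weak$^*$ cluster point $u\in aB_{X^{**}}$ of $(u_n)_n$ satisfies $J^*u=y$, and $y^*(y)\le a\|Jy^*\|$. Take the supremum over $y$ and let $a$ decrease to $C$.
\end{proof}

The operator $J$ need not be weak$^*$ continuous. To correct this we move the base point along a map $\gamma\in\Gamma(X)$ whose coordinate curves point in a dense set of directions.

\begin{lemma}\label{lem:generic}
Let $X$ be a separable Banach space. For a residual set of $\gamma\in\Gamma(X)$ the following holds: for all $v\in X$ and $\eta>0$, there are $j\in\N$ and $\lambda>0$ such that
\begin{equation}\label{eq:direction}
\sup_{t\in T}\|\lambda D_j\gamma(t)-v\|<\eta.
\end{equation}
\end{lemma}

\begin{proof}
It is enough to consider countably many pairs $(v,\eta)$. For a fixed pair, the maps satisfying \eqref{eq:direction} for some $j$ and $\lambda$ form an open set. To see that it is dense, take $\gamma\in\Gamma(X)$ and put
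\[
\gamma_n(t)=\gamma(t_1,\dots,t_n,0,0,\dots)+\frac{t_{n+1}}{n}\,v.
\]
The map $\gamma$ and each $D_j\gamma$ are uniformly continuous on $T$, so $\gamma_n\to\gamma$ in $\Gamma(X)$. Moreover $nD_{n+1}\gamma_n=v$.
\end{proof}

In the next proof we integrate partial derivatives over the Hilbert cube. The same device is used by Godefroy and Kalton \cite{GK03} to linearize Lipschitz sections.

\begin{proposition}\label{prop:field}
Let $X$ be a subspace of $c_0$, or a space $C(K)$ with $K$ countable and compact. Let the Banach space $Y$ be a $C$-Lipschitz quotient of $X$. There are operators $J_t\colon Y^*\to X^*$, $t\in T$, with the following properties.
\begin{enumerate}[label=(J.\arabic*)]
\item\label{J1} $C^{-1}\|y^*\|\le\|J_ty^*\|\le\|y^*\|$ for all $t\in T$ and $y^*\in Y^*$.
\item\label{J2} The function $t\mapsto\langle J_ty^*,v\rangle$ is Borel for all $y^*\in Y^*$ and $v\in X$.
\item\label{J3} For every cell $B$ and every $v\in X$ there is $y_{B,v}\in Y$ such that
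\[
y^*(y_{B,v})=\int_B\langle J_ty^*,v\rangle\,d\mu(t)\qquad\text{for all }y^*\in Y^*.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\colon X\to Y$ satisfy $\Lip(f)=1$ and $\coLip(f)\le C$. By Theorem \ref{thm:asplund}, $Y^*$ has a countable dense subset. By Theorem \ref{thm:LP}, there is a $\Gamma$-null set $N$ outside which $y^*\circ f$ is Fr\'echet differentiable for all $y^*$ in this subset. Thus Lemma \ref{lem:lift} applies at every point of $X\setminus N$.

By the Baire category theorem, we may choose $\gamma$ as in Lemma \ref{lem:generic} such that the Borel set $T_0=\gamma^{-1}(X\setminus N)$ has measure $1$. Put
\[
J_ty^*=(y^*\circ f)'(\gamma(t))\qquad\text{for }t\in T_0,
\]
and for $t\notin T_0$ let $J_t$ be a fixed one of these operators. Lemma \ref{lem:lift} gives \ref{J1}. On $T_0$, the function in \ref{J2} is a pointwise limit of continuous difference quotients, so \ref{J2} holds.

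To prove \ref{J3}, fix $B$ and $v$. The integral in \ref{J3} defines an element $z\in Y^{**}$, and we must show that $z\in Y$. Given $\eta>0$, choose $j$ and $\lambda$ satisfying \eqref{eq:direction}. Write $t=(t',s)$, where $s$ is the $j$-th coordinate, and accordingly $B=B'\times I$, where $I$ is an interval with endpoints $a<b$. Let $\mu'$ be the product measure in the variable $t'$. The Bochner integral
\[
y=\lambda\int_{B'}\big(f(\gamma(t',b))-f(\gamma(t',a))\big)\,d\mu'(t')
\]
has a continuous integrand and belongs to $Y$.

For fixed $y^*$ and $t'$, the function $s\mapsto y^*(f(\gamma(t',s)))$ is Lipschitz. Whenever $t=(t',s)\in T_0$, its derivative is $\langle J_ty^*,D_j\gamma(t)\rangle$. By Fubini's theorem,
\[
y^*(y)=\int_B\langle J_ty^*,\lambda D_j\gamma(t)\rangle\,d\mu(t).
\]
Now \eqref{eq:direction} and \ref{J1} give $\|z-y\|\le\eta$. Since $\eta$ is arbitrary and $Y$ is closed in $Y^{**}$, we conclude that $z\in Y$.
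\end{proof}

\section{Discretizing the lifts}\label{sec:discrete}

When $X^*=\ell_1$, the operators $J_t$ embed $Y^*$ into an $\ell_1$-sum of copies of $L_1(\mu)$. We want to replace each copy by a finite-dimensional space. The coordinate operators $Y^*\to L_1(\mu)$ need not be compact, so this cannot be done by approximation in norm. Instead we use that the errors are weakly null. Convex combinations make them small, while in $\ell_1$ convex combinations can be taken with almost no loss of norm. The latter is a standard gliding hump argument.

\begin{lemma}\label{lem:hump}
Let $\eta>0$. Every sequence of unit vectors in $\ell_1$ has a subsequence all of whose convex combinations have norm at least $1-\eta$.
\end{lemma}

\begin{proof}
We may assume that the sequence converges coordinatewise to some $z\in\ell_1$. Choose an initial interval $I_0$ of $\N$ such that $z$ has norm less than $\eta/4$ outside $I_0$. We select successive terms $z_1,z_2,\dots$ of the sequence, and consecutive finite intervals $I_1,I_2,\dots$ following $I_0$, in this way. Given $F=I_0\cup\dots\cup I_{i-1}$, take $z_i$ with $\|(z_i-z)1_F\|<\eta/8$. Then take $I_i$ such that $z_i$ has norm less than $\eta/8$ outside $F\cup I_i$.

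The vectors $w_i=z1_{I_0}+z_i1_{I_i}$ satisfy $\|z_i-w_i\|\le\eta/2$. They agree on $I_0$ and are disjointly supported elsewhere. Hence, for any convex coefficients $(\lambda_i)_i$,
\[
\Big\|\sum_i\lambda_iz_i\Big\|\ge\Big\|\sum_i\lambda_iw_i\Big\|-\frac\eta2=\sum_i\lambda_i\|w_i\|-\frac\eta2\ge1-\eta.\qedhere
\]
\end{proof}

It matters that the constant is arbitrarily close to $1$, because the lemma will be applied once for every coordinate.

\begin{proposition}\label{prop:discrete}
Let $E$ be isometric to a subspace of $\ell_1$, let $0<c'<c$, and let $R_n\colon E\to L_2(\mu)$, $n\in\N$, be bounded operators such that
\[
c\|e\|\le\sum_{n}\|R_ne\|_{L_1}<\infty\qquad\text{for all }e\in E.
\]
Then there are integers $m_1<m_2<\cdots$ such that
\[
\sum_n\|\E_{m_n}R_ne\|_{L_1}\ge c'\|e\|\qquad\text{for all }e\in E.
\]
\end{proposition}

\begin{proof}
Fix numbers $c=c_0>c_1>c_2>\cdots$, all larger than $c'$, and put $m_0=0$. We choose the $m_n$ inductively so that
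\begin{equation}\label{eq:induction}
p_n(e):=\sum_{i\le n}\|\E_{m_i}R_ie\|_{L_1}+\sum_{i>n}\|R_ie\|_{L_1}\ge c_n\|e\|\qquad\text{for all }e\in E.
\end{equation}
This suffices, since for fixed $e$ the second sum tends to $0$ as $n\to\infty$. For $n=0$, inequality \eqref{eq:induction} is the hypothesis.

Suppose that $m_1,\dots,m_{n-1}$ have been chosen. Write $p_{n-1}(e)=s(e)+\|R_ne\|_{L_1}$, where the seminorm $s$ is the sum of all the other terms. Assume, for a contradiction, that no $m>m_{n-1}$ can serve as $m_n$. Then for each such $m$ there is a unit vector $e_m\in E$ with
\begin{equation}\label{eq:bad}
s(e_m)+\|\E_mR_ne_m\|_{L_1}<c_n.
\end{equation}
Put $g_m=R_ne_m-\E_mR_ne_m$. For every $h\in L_2(\mu)$,
\[
\Big|\int g_mh\,d\mu\Big|=\Big|\int R_ne_m\cdot(h-\E_mh)\,d\mu\Big|\le\|R_n\|\,\|h-\E_mh\|_{L_2}\longrightarrow0.
\]
So $(g_m)_m$ is weakly null in $L_2(\mu)$.

Let $\eta>0$. Apply Lemma \ref{lem:hump} to $(e_m)_m$, and then Mazur's theorem to the corresponding subsequence of $(g_m)_m$. We obtain finitely many convex coefficients $\lambda_m$ such that $e=\sum_m\lambda_me_m$ satisfies $\|e\|\ge1-\eta$, while $\|\sum_m\lambda_mg_m\|_{L_1}\le\eta$. Since
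\[
R_ne=\sum_m\lambda_m\E_mR_ne_m+\sum_m\lambda_mg_m,
\]
the inductive hypothesis and \eqref{eq:bad} give
\[
c_{n-1}(1-\eta)\le p_{n-1}(e)\le\sum_m\lambda_m\big(s(e_m)+\|\E_mR_ne_m\|_{L_1}\big)+\eta\le c_n+\eta.
\]
For small $\eta$ this contradicts $c_n<c_{n-1}$.
\end{proof}

Now let $X$ be $c_0$, or $C(K)$ with $K=\{k_1,k_2,\dots\}$ an infinite countable compact space, enumerated without repetitions. Let $Y$ and $(J_t)_t$ be as in Proposition \ref{prop:field}. Identify $X^*$ with $\ell_1$ in the usual way, and let
\begin{equation}\label{eq:Rn}
(R_ny^*)(t)\ \text{ be the $n$-th coordinate of }\ J_ty^*.
\end{equation}
This function of $t$ is bounded by $\|y^*\|$, and it is Borel. For $c_0$ this is \ref{J2}. For $C(K)$, it is the pointwise limit of $\langle J_ty^*,1_{U_i}\rangle$, where the clopen sets $U_i$ decrease to $\{k_n\}$.

\begin{corollary}\label{cor:discrete}
In this setting, for every $\varepsilon>0$ there are $m_1<m_2<\cdots$ such that
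\begin{equation}\label{eq:main}
\frac{\|y^*\|}{C^2+\varepsilon}\le\sum_{n}\sum_{B\in\D_{m_n}}\Big|\int_BR_ny^*\,d\mu\Big|\le\|y^*\|\qquad\text{for all }y^*\in Y^*.
\end{equation}
\end{corollary}

\begin{proof}
Fix $t_0\in T$, and let $E$ be $Y^*$ with the equivalent norm $|y^*|=\|J_{t_0}y^*\|$. Then $E$ is isometric to a subspace of $\ell_1$, and each $R_n\colon E\to L_2(\mu)$ is bounded. By \ref{J1},
\[
\frac{|y^*|}{C}\le\frac{\|y^*\|}{C}\le\int_T\|J_ty^*\|\,d\mu(t)=\sum_n\|R_ny^*\|_{L_1}\le\|y^*\|.
\]
This gives the upper estimate in \eqref{eq:main} for any choice of $(m_n)_n$. Apply Proposition \ref{prop:discrete} with $c=1/C$ and $c'=C/(C^2+\varepsilon)$. The lower estimate follows from \eqref{eq:Em} and $|y^*|\ge\|y^*\|/C$.
\end{proof}

\section{The first order case: $c_0$ and its subspaces}\label{sec:first}

For $c_0$, the coordinates of $\ell_1$ are weak$^*$ continuous, and the linear quotient map can be read off from \eqref{eq:main}.

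\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $(m_n)_n$ from Corollary \ref{cor:discrete}, and let $(v_n)_n$ be the unit vector basis of $c_0$. By \ref{J3}, we have $\int_BR_ny^*\,d\mu=y^*(y_{B,v_n})$ with $y_{B,v_n}\in Y$. Consider the countably infinite set
\[
I=\{(n,B)\colon n\in\N,\ B\in\D_{m_n}\}.
\]
For a finitely supported $a\colon I\to\R$, put
\[
Qa=\sum_{(n,B)\in I}a(n,B)\,y_{B,v_n}.
\]
The upper estimate in \eqref{eq:main} gives $\|Qa\|\le\|a\|_\infty$, so $Q$ extends to an operator from $c_0(I)$ into $Y$. The middle term of \eqref{eq:main} equals $\|Q^*y^*\|$. Hence \eqref{eq:dual} holds with $D=C^2+\varepsilon$.
\end{proof}

Compositions of Lipschitz quotient maps are Lipschitz quotient maps. We therefore obtain Dutrieux's theorem without the approximation property.

\begin{corollary}
A Banach space which is Lipschitz isomorphic to a linear quotient of $c_0$ is a linear quotient of $c_0$.
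\end{corollary}

For subspaces of $c_0$ we use the operators $J_t$ directly, to renorm $Y$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Y$ be a $C$-Lipschitz quotient of $X\subset c_0$, take $(J_t)_t$ from Proposition \ref{prop:field}, and put
\[
q(y^*)=\int_T\|J_ty^*\|\,d\mu(t).
\]
Then $q$ is a norm with $C^{-1}\|\cdot\|\le q\le\|\cdot\|$. Call $v\colon T\to B_X$ a \emph{step function} if it is constant on the cells of some $\D_m$. By \ref{J3}, each step function defines a vector $y_v\in Y$ such that $y^*(y_v)=\int\langle J_ty^*,v(t)\rangle\,d\mu(t)$. Since $X$ is separable and Borel sets are approximated in measure by finite unions of cells, $q(y^*)=\sup_vy^*(y_v)$. In particular, $q$ is weak$^*$ lower semicontinuous.

By Theorem \ref{thm:KK}, it is enough to prove \eqref{eq:KK} with $c=1/(2C)$. Let $(y_n^*)_n$ be weak$^*$ null. If $q(y_n^*)\to0$ there is nothing to prove, so let $0<a<\limsup_nq(y_n^*)$. Passing to a subsequence, we may assume that $\|y_n^*\|>a$ for all $n$. By weak$^*$ lower semicontinuity of the norm, a further subsequence satisfies $\|y_n^*-y_m^*\|>a$ for $n\neq m$.

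Fix $y^*\in Y^*$ and $\eta>0$, and choose a step function $v$ with $y^*(y_v)>q(y^*)-\eta$. It takes finitely many values, so there is $N$ such that all their coordinates after the $N$-th have modulus at most $\eta$. Let $X_0$ consist of the vectors in $X$ whose first $N$ coordinates vanish. Then $\|v(t)+u\|\le1+\eta$ for $u\in B_{X_0}$, and hence
\begin{equation}\label{eq:split}
(1+\eta)\|x^*\|\ge\langle x^*,v(t)\rangle+\dist(x^*,X_0^\perp)\qquad\text{for all }x^*\in X^*,\ t\in T.
\end{equation}
For fixed $t$, the sequence $(J_t(y^*+y_n^*))_n$ is bounded and $a/C$-separated, by \ref{J1}. As $X_0^\perp$ is finite-dimensional, it follows that
\[
\liminf_n\dist\big(J_t(y^*+y_n^*),X_0^\perp\big)\ge\frac a{2C}.
\]
Substitute $x^*=J_t(y^*+y_n^*)$ in \eqref{eq:split} and integrate. Since $y_n^*(y_v)\to0$, Fatou's lemma gives
\[
(1+\eta)\liminf_nq(y^*+y_n^*)\ge q(y^*)-\eta+\frac a{2C}
\]
along the chosen subsequence. As $\eta$ and $a$ were arbitrary, \eqref{eq:KK} follows.
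\end{proof}

\section{Countable compact spaces of arbitrary index}\label{sec:high}

For a general $K$, the coordinates of $\ell_1(K)$ at non-isolated points are not weak$^*$ continuous, so the individual integrals in \eqref{eq:main} need not define vectors of $Y$. We deal with this by putting a compact topology on the index set, in which the cells attached to $k_n$ lie over $k_n$.

\subsection{Finite fibres and the Cantor--Bendixson index}

The following elementary lemma shows that such an attachment preserves the index. Its proof is the topological counterpart of the lifting induction in \cite[Proposition 4.1]{KQ26}.

\begin{lemma}\label{lem:index}
Let $\pi\colon\widetilde K\to K$ be a continuous surjection with finite fibres between countable compact spaces. Then $\pi(\widetilde K^{(\alpha)})=K^{(\alpha)}$ for every ordinal $\alpha$. In particular, the two spaces have the same Cantor--Bendixson index.
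\end{lemma}

\begin{proof}
First let $\alpha=1$. If $k\in K$ is isolated, then its fibre is finite and open, so it consists of isolated points. If $k$ is not isolated, take a sequence in $K\setminus\{k\}$ converging to $k$, and lift each term to $\widetilde K$. Any cluster point of the lifts is a non-isolated point over $k$.

To pass from $\alpha$ to $\alpha+1$, apply this to the restriction $\widetilde K^{(\alpha)}\to K^{(\alpha)}$. At a limit ordinal $\alpha$, the inclusion $\pi(\widetilde K^{(\alpha)})\subset K^{(\alpha)}$ is clear. Conversely, for $k\in K^{(\alpha)}$, the sets $\pi^{-1}(k)\cap\widetilde K^{(\beta)}$, $\beta<\alpha$, are finite, nonempty and decreasing, so they have a common point.
\end{proof}

\subsection{Main construction}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Take $(J_t)_t$ from Proposition \ref{prop:field}. If $K$ is finite, then $Y$ is finite-dimensional, and any $J_t^*\colon C(K)\to Y$ satisfies \eqref{eq:dual} with $D=C$. Since $C\ge1$, we can take $\widetilde K=K$. So assume that $K=\{k_1,k_2,\dots\}$ is infinite. Define $R_n$ by \eqref{eq:Rn}, and take $(m_n)_n$ from Corollary \ref{cor:discrete}.

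\smallskip
\noindent\textbf{Part 1: An operator with values in $Y$.}
Let $\Omega$ be the set of decreasing sequences $(B_m)_m$ with $B_m\in\D_m$. It is a compact subset of the product of the finite sets $\D_m$. For $B\in\D_m$, let $[B]\subset\Omega$ be the clopen set of sequences whose $m$-th term is $B$. Let $\sigma\colon T\to\Omega$ send a point to the sequence of cells that contain it. This map is Borel, and $\sigma^{-1}([B])=B$.

Define $S\colon C(\Omega\times K)\to Y^{**}$ by
\begin{equation}\label{eq:S}
\langle S\varphi,y^*\rangle=\int_T\big\langle J_ty^*,\varphi(\sigma(t),\cdot)\big\rangle\,d\mu(t)
=\sum_n\int_T\varphi(\sigma(t),k_n)\,(R_ny^*)(t)\,d\mu(t).
\end{equation}
By \ref{J1}, $\|S\|\le1$. By \ref{J3}, $S(1_{[B]}\otimes v)=y_{B,v}\in Y$ for every cell $B$ and every $v\in C(K)$. These functions span a dense subspace of $C(\Omega\times K)$, so $S$ takes its values in $Y$.

\smallskip
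\noindent\textbf{Part 2: The space $\widetilde K$.}
Put
\[
\mathcal A=\big\{\varphi\in C(\Omega\times K)\colon \varphi(\cdot,k_n)\text{ is constant on }[B]\text{ for all }n\in\N,\ B\in\D_{m_n}\big\}.
\]
This is a closed unital subalgebra. By the Stone--Weierstrass theorem, it is isometric to $C(\widetilde K)$, where $\widetilde K$ is the compact space obtained from $\Omega\times K$ by identifying the points that $\mathcal A$ does not separate.

Since $\mathcal A$ contains $1\otimes v$ for every $v\in C(K)$, the projection onto $K$ induces a continuous surjection $\pi\colon\widetilde K\to K$. The fibre over $k_n$ has at most as many points as $\D_{m_n}$ has cells. Therefore $\widetilde K$ is countable, and by Lemma \ref{lem:index} it has the same Cantor--Bendixson index as $K$.

\smallskip
\noindent\textbf{Part 3: Surjectivity.}
Let $Q\colon\mathcal A\to Y$ be the restriction of $S$. Fix $y^*\in Y^*$ and $N\in\N$, and write $a_{n,B}=\int_BR_ny^*\,d\mu$. Choose pairwise disjoint clopen sets $U_1,\dots,U_N\subset K$ with $k_n\in U_n$, and put
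\[
\varphi=\sum_{n\le N}\sum_{B\in\D_{m_n}}\operatorname{sign}(a_{n,B})\,1_{[B]}\otimes1_{U_n}.
\]
Then $\|\varphi\|\le1$. If $k_i\in U_n$, then $i=n$ or $i>N$, and in both cases $\D_{m_i}$ refines $\D_{m_n}$. If $k_i$ belongs to no $U_n$, then $\varphi(\cdot,k_i)=0$. Hence $\varphi\in\mathcal A$. By \eqref{eq:S},
\[
\|Q^*y^*\|\ge y^*(Q\varphi)\ge\sum_{n\le N}\sum_{B\in\D_{m_n}}|a_{n,B}|-\sum_{n>N}\|R_ny^*\|_{L_1}.
\]
The last sum tends to $0$ as $N\to\infty$. By \eqref{eq:main}, we get $\|Q^*y^*\|\ge\|y^*\|/(C^2+\varepsilon)$. Since $\|Q\|\le1$, this proves \eqref{eq:dual} with $D=C^2+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $K$ is countable, and let $Y$ be a Lipschitz quotient of $C(K)$. By Theorem \ref{thm:D}, $Y$ is a linear quotient of $C(\widetilde K)$. If $K$ is finite, we took $\widetilde K=K$. Otherwise, $C(\widetilde K)$ is isomorphic to $C(K)$ by Theorem \ref{thm:BP}.

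Suppose that $K$ is uncountable. Then the separable space $C(K)$ contains $\ell_1$, so $\ell_1$ is a Lipschitz quotient of $C(K)$ by \cite{JLPS02}. It is not a linear quotient, because $\ell_\infty$ does not embed into the weakly sequentially complete space $C(K)^*$.
\end{proof}

\subsection{Consequences}

The linear theory of operators on $C(K)$ now applies to Lipschitz quotients.

\begin{corollary}\label{cor:contains}
Let $K$ be a countable compact space and let $Y$ be an infinite-dimensional Banach space.
\begin{enumerate}[label=(\alph*)]
\item If $Y$ is a Lipschitz quotient of $C(K)$, then $Y$ contains a linear copy of $c_0$.
\item If $Y$ is Lipschitz isomorphic to $C(K)$ and $K^{(\omega)}\neq\emptyset$, then $Y$ contains a linear copy of $C([0,\omega^\omega])$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases Theorem \ref{thm:C} gives a linear surjection $Q\colon C(K)\to Y$.

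(a) Since $Y^*$ embeds into $\ell_1$, the space $Y$ is not reflexive, and $Q$ is not weakly compact. By \cite{Pel62}, an operator on $C(K)$ which is not weakly compact is an isomorphism on some copy of $c_0$.

(b) The Dirac measures form a $2$-separated weak$^*$ homeomorphic copy of $K$, so the Szlenk index of $C(K)$ exceeds $\omega$. For separable Banach spaces, having Szlenk index at most $\omega$ is invariant under uniform homeomorphisms \cite{GKL01}. Hence the Szlenk index of $Y$ exceeds $\omega$. By \cite{Als78}, a linear quotient of a separable $C(K)$ space with Szlenk index greater than $\omega$ contains $C([0,\omega^\omega])$.
\end{proof}

Theorem \ref{thm:A} fails for $c_0(I)$ when $I$ has the cardinality of the continuum. That space is Lipschitz isomorphic to one which is not weakly compactly generated \cite{AL78}, and which therefore is not a linear quotient of it. For separable targets, however, we can use a separable reduction as in \cite{BJLPS99}.

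\begin{corollary}
Let $K$ be a scattered compact space, and let the separable Banach space $Y$ be a Lipschitz quotient of $C(K)$. Then $Y$ is a linear quotient of $C(L)$ for some countable continuous image $L$ of $K$.
\end{corollary}

\begin{proof}
Let $f$ be the quotient map and let $a>\coLip(f)$. Choose a countable set $A_0\subset C(K)$ with $f(A_0)$ dense in $Y$. Given $A_n$, choose for all $x,x'\in A_n$ a point $x''$ such that
\[
f(x'')=f(x')\qquad\text{and}\qquad\|x''-x\|\le a\|f(x')-f(x)\|.
\]
Let $A_{n+1}$ be the unital $\Q$-algebra generated by $A_n$ and these points, and put $A=\bigcup_nA_n$. Then $f\colon A\to f(A)$ is a Lipschitz quotient map. The extension of a Lipschitz quotient map to the completions is again one \cite[Lemma 2.1]{KQ26}, so $Y$ is a Lipschitz quotient of $\overline A$. This separable closed unital subalgebra is isometric to $C(L)$ for a metrizable continuous image $L$ of $K$. The space $L$ is scattered, hence countable, and Theorem \ref{thm:C} applies.
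\end{proof}

\section{Open problems}

By \cite{GKL00}, a Banach space Lipschitz isomorphic to $c_0$ is linearly isomorphic to $c_0$. Theorem \ref{thm:C} and Corollary \ref{cor:contains} are steps towards the well-known analogous question for the next space in the scale, but they do not answer it.

\begin{question}
If a Banach space is Lipschitz isomorphic to $C([0,\omega^\omega])$, must it be linearly isomorphic to $C([0,\omega^\omega])$?
\end{question}

The constant is squared in Corollary \ref{cor:discrete} because we pass through the auxiliary norm $\|J_{t_0}\cdot\|$.

\begin{question}
Can $C^2+\varepsilon$ be replaced by $C+\varepsilon$ in Theorems \ref{thm:A} and \ref{thm:D}?
\end{question}

Finally, the proof of Theorem \ref{thm:D} uses the algebra structure of $C(K)$, while that of Theorem \ref{thm:B} uses a criterion which is special to $c_0$.

\begin{question}
Let $K$ be countable and compact, and let the Banach space $Y$ be a Lipschitz quotient of a subspace of $C(K)$. Is $Y$ a linear quotient of a subspace of $C(K)$?
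\end{question}

\begin{thebibliography}{BJLPS99}

\bibitem[AL78]{AL78} I. Aharoni and J. Lindenstrauss, \emph{Uniform equivalence between Banach spaces}, Bull. Amer. Math. Soc. 84 (1978), 281--283.

\bibitem[Als78]{Als78} D. E. Alspach, \emph{Quotients of $C[0,1]$ with separable dual}, Israel J. Math. 29 (1978), 361--384.

\bibitem[BJLPS99]{BJLPS99} S. Bates, W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, \emph{Affine approximation of Lipschitz functions and nonlinear quotients}, Geom. Funct. Anal. 9 (1999), 1092--1127.

\bibitem[BL25]{BL25} F. P. Baudier and G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem[BP60]{BP60} C. Bessaga and A. Pe\l czy\'nski, \emph{Spaces of continuous functions (IV)}, Studia Math. 19 (1960), 53--62.

\bibitem[Dut01]{Dut01} Y. Dutrieux, \emph{Quotients of $c_0$ and Lipschitz homeomorphisms}, Houston J. Math. 27 (2001).

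\bibitem[GK03]{GK03} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.

\bibitem[GKL00]{GKL00} G. Godefroy, N. J. Kalton and G. Lancien, \emph{Subspaces of $c_0(\N)$ and Lipschitz isomorphisms}, Geom. Funct. Anal. 10 (2000), 798--820.

\bibitem[GKL01]{GKL01} G. Godefroy, N. J. Kalton and G. Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. 353 (2001), 3895--3918.

\bibitem[GKLi96]{GKLi96} G. Godefroy, N. J. Kalton and D. Li, \emph{On subspaces of $L^1$ which embed into $\ell_1$}, J. Reine Angew. Math. 471 (1996), 43--75.

\bibitem[HM82]{HM82} S. Heinrich and P. Mankiewicz, \emph{Applications of ultrapowers to the uniform and Lipschitz classification of Banach spaces}, Studia Math. 73 (1982), 225--251.

\bibitem[JLPS02]{JLPS02} W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, \emph{Lipschitz quotients from metric trees and from Banach spaces containing $\ell_1$}, J. Funct. Anal. 194 (2002), 332--346.

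\bibitem[KQ26]{KQ26} J. K. Kaasik and A. Quilis, \emph{Universality of Lipschitz quotients and the curve-flat index}, arXiv:2603.20177.

\bibitem[LP03]{LP03} J. Lindenstrauss and D. Preiss, \emph{On Fr\'echet differentiability of Lipschitz maps between Banach spaces}, Ann. of Math. 157 (2003), 257--288.

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{Lipschitz equivalent separable Banach spaces need not be linearly isomorphic}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Bi-Lipschitz absorption of $c_0$ without a linear copy of $c_0$}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Pe\l62]{Pel62} A. Pe\l czy\'nski, \emph{Banach spaces on which every unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 10 (1962), 641--648.

\end{thebibliography}

\end{document}
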